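\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\swapnumbers
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{ex}{Example}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\h}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\CAT}{CAT}

\title{Half spaces and exactness of groups acting on cube complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Guentner and Niblo proved that exactness passes from the vertex
  stabilisers to the whole group for any action on a finite dimensional
  $\CAT(0)$ cube complex.  We give a short elementary proof.  We use
  probability measures which charge half spaces as well as vertices, and
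  treat the stabilisers of half spaces by induction on the dimension.
  The measures are explicit and have a common finite support, so that no
  compactification and no approximation argument is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let a discrete group $\Gamma$ act on sets $Z$ and $Y$, and write
$\Prob(Y)\subset\ell^1(Y)$ for the probability measures on $Y$.  All norms
below are $\ell^1$-norms.  Given a finite set $E\subset\Gamma$ and
$\eps>0$, call $\nu:Z\to\Prob(Y)$ an \emph{$(E,\eps)$-map} if
\begin{enumerate}
  \item one finite subset of $Y$ contains the supports of all the $\nu_z$;
  \item $\|s\cdot\nu_z-\nu_{sz}\|<\eps$ whenever $s\in E$ and $z\in Z$.
\end{enumerate}
The group has \emph{Property $A$} if there is an $(E,\eps)$-map
$\Gamma\to\Prob(\Gamma)$ for every $E$ and $\eps$, where $\Gamma$ acts on
itself on the left.  This is the form of Yu's property used in
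\cite[Section~4]{GN}.  For countable groups it is equivalent to exactness
\cite{HR,Oz00}, and we use the two terms as synonyms.  Our purpose is to
give a simpler proof of the following theorem of Guentner and Niblo
\cite{GN}.

\begin{thma}
  Let $\Gamma$ be a countable group acting by cellular automorphisms on a
  $\CAT(0)$ cube complex of finite dimension.  For $\Gamma$ to be exact it
  is necessary and sufficient that all vertex stabilisers be exact.
\end{thma}

The complex need not be locally finite, the action need not be cocompact,
and the group need not be finitely generated.  As in \cite{GN}, there is
the following consequence.

\begin{thmb}
  All Artin groups of type FC have Property $A$.
\end{thmb}

The proof in \cite{GN} starts from the binomial weight functions with which
Brodzki, Campbell, Guentner, Niblo and Wright established Property $A$ for
the complex \cite{BCGNW}.  These are viewed as functions on the Roller
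compactification and shown to be Borel.  Following Ozawa \cite{Oz06}, the
theorems of Lusin and Hahn--Banach are then used to produce measures with a
common finite support, and these are combined with measures on the
stabilisers.  \v{S}pakula and Wright \cite{SW} later gave a quicker proof
of Property $A$ for the complex, using normal cube paths and the embedding
of intervals in Euclidean space from \cite{BCGNW}.  Property $A$ for the
complex, however, provides bounded supports, whereas Theorem~A calls for
finite ones.

We bypass both the weight functions of \cite{BCGNW} and the passage from
bounded to finite supports.  The starting point is that the stabiliser of a
half space acts on a hyperplane, a complex of smaller dimension, and so is
exact by induction.  Our measures may therefore charge half spaces.  To a
vertex $x$ we attach a large mass at $x$ and a unit mass at each half space
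containing $x$ but not a base vertex.  We normalise, and average as $x$
runs through the projections of a given vertex to an increasing sequence of
finite convex sets.  The supports lie in a finite set by construction, and
almost equivariance is a telescoping sum.  The only results quoted in the
proof of Theorem~A are the four basic facts (C1)--(C4) below.

Several ingredients are borrowed.  The indicator function of the separating
half spaces is the cocycle of Niblo and Roller \cite{NR}; Campbell and
Niblo used a weighted version to prove exactness for proper cocompact
actions \cite{CN}.  Projections to convex hulls are standard, and their
description by iterated medians appears in \cite[Section~5]{SW}.  Averaging
over nested sets so that the errors telescope is a device from \cite{Kai},
\cite[Theorem~5.3.15]{BO} and \cite[Proposition~3.1]{SW}.
Proposition~\ref{combine} is a finitary form of Ozawa's
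\cite[Proposition~11]{Oz06}, and its proof condenses the calculation in
\cite[Section~4]{GN}.  Ozawa's criterion has been used inductively before,
for instance in \cite{BGH}.  What is new, to our knowledge, is the
construction in Section~\ref{weights} and its use in an induction on the
dimension.

Section~\ref{cubical} describes the projections and Section~\ref{weights}
constructs the measures.  Theorem~A is proved in Section~\ref{permanence},
and Theorem~B is deduced in Section~\ref{artin}.

\section{Cubical complexes}\label{cubical}

Let $X$ be the vertex set of a $\CAT(0)$ cube complex of dimension
$N<\infty$, with the edge path metric $d$.  A hyperplane partitions $X$
into two \emph{half spaces}; we write $\h$ for the set of all half spaces.
Two hyperplanes \emph{cross} if each half space of the first meets each
half space of the second.  We use the following standard facts
\cite{Sageev,Roller}.
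\begin{itemize}
  \item[(C1)] Exactly $d(x,y)$ hyperplanes separate the vertices $x$ and
    $y$.
  \item[(C2)] Any three vertices $x,y,z$ have a \emph{median} $m(x,y,z)$, a
    vertex which lies in a half space if and only if at least two of
    $x,y,z$ do.
  \item[(C3)] A family of pairwise crossing hyperplanes has at most $N$
    members.
  \item[(C4)] A hyperplane, with its midcubes as cells, is a $\CAT(0)$ cube
    complex of dimension less than $N$.  Its vertices are the midpoints of
    the edges it cuts.
\end{itemize}

Fix a base vertex $o$, and for $x\in X$ put
\[
  W(x)=\{\,h\in\h : x\in h,\ o\notin h\,\}.
\]
By (C1), this set has $d(o,x)$ elements and determines $x$.  We write
$x\preceq y$ when $W(x)\subset W(y)$.

The first lemma constructs the projection to the convex hull of a finite
set.

\begin{lem}\label{projection}
  Let $A\subset X$ be finite and non-empty, and let $z\in X$.  There is a
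  unique vertex $p_A(z)$ with this property: a half space containing $z$
  contains $p_A(z)$ if and only if it meets $A$.  We have
  $s\,p_A(z)=p_{sA}(sz)$ for every automorphism $s$, and if $o\in A$ then
  \begin{equation}\label{Wp}
    W(p_A(z))=W(z)\cap\bigcup_{a\in A}W(a).
  \end{equation}
\end{lem}

\begin{proof}
  The property specifies the side of each hyperplane on which $p_A(z)$
  lies.  This gives uniqueness, and hence equivariance.  Existence follows
  from (C2) by induction on $|A|$: take $p_{\{a\}}(z)=a$ and
  $p_{A\cup\{a\}}(z)=m(p_A(z),a,z)$.

  For (\ref{Wp}), let $h$ be a half space not containing $o$.  If $z\in h$,
  then $h$ belongs to either side of (\ref{Wp}) exactly when it meets $A$.
  If $z\notin h$, then the complement of $h$ contains $z$ and $o\in A$, so
  contains $p_A(z)$, and $h$ belongs to neither side.
\end{proof}

When $o\in A$, formula (\ref{Wp}) shows that $p_A$ has \emph{finite image},
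and that $p_A(z)\preceq p_B(z)$ for every finite $B\supset A$.

\begin{lem}\label{growth}
  If $A$ is finite, contains $o$ and lies within distance $R$ of $o$, then
  $d(o,p_A(z))\leq NR$ for all $z\in X$.
\end{lem}

\begin{proof}
  By (\ref{Wp}), each $h\in W(p_A(z))$ satisfies $1\leq d(o,h)\leq R$.  By
  (C3) it is enough to show that distinct $h,h'\in W(p_A(z))$ with
  $d(o,h)=d(o,h')$ have crossing hyperplanes.  The vertex $z$ lies in both
  half spaces and $o$ lies in neither.  Let $u,v$ be the last two vertices
  of a shortest edge path from $o$ to $h$.  Then $u$ is too close to $o$ to
  lie in $h$ or $h'$.  Only one half space contains $v$ but not $u$, so
  $v\in h\setminus h'$.  Symmetrically, $h'\setminus h$ is non-empty.
\end{proof}

\section{Weight functions}\label{weights}

Let $\Gamma$ act on the complex, and hence on the disjoint union
$Y=X\sqcup\h$.  Given a parameter $M\geq1$, define the \emph{weight
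function} of a vertex $x$ by
\[
  w_x=M\delta_x+\sum_{h\in W(x)}\delta_h\ \in\ \ell^1(Y).
\]
Its norm is $M+d(o,x)$.  Put
\[
  \phi_x=w_x/\|w_x\|\in\Prob(Y),\qquad L(x)=\log\|w_x\|\geq0.
\]

\begin{lem}\label{estimates}
  For $x,y\in X$ and $s\in\Gamma$ we have
  \begin{enumerate}
    \item $\|s\cdot\phi_x-\phi_{sx}\|\leq 2\,d(o,so)/M$;
    \item $\|\phi_x-\phi_y\|\leq 6M\,(L(y)-L(x))$ if $x\preceq y$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Both parts use the inequality
  $\bigl\|u/\|u\|-v/\|v\|\bigr\|\leq2\|u-v\|/\|v\|$ for non-zero vectors.

  The symmetric difference of $sW(x)$ and $W(sx)$ consists of the half
  spaces which contain $sx$ and exactly one of $o$ and $so$.  There is one
  of these for each hyperplane separating $o$ from $so$.  Thus
  $\|s\cdot w_x-w_{sx}\|=d(o,so)$, and (1) follows since $\|w_{sx}\|\geq M$.

  In (2) we may assume $x\neq y$.  Then
  $j=|W(y)\setminus W(x)|=\|w_y\|-\|w_x\|$ is at least $1$, and
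  $\|w_x-w_y\|=2M+j\leq3Mj$.  Since $1-t\leq-\log t$ for $t>0$,
  \[
    \|\phi_x-\phi_y\|\leq\frac{6Mj}{\|w_y\|}
      =6M\Bigl(1-\frac{\|w_x\|}{\|w_y\|}\Bigr)
      \leq6M\,(L(y)-L(x)).\qedhere
  \]
\end{proof}

\begin{prop}\label{measures}
  There is an $(E,\eps)$-map $\eta:X\to\Prob(X\sqcup\h)$ for every finite
  $E\subset\Gamma$ and every $\eps>0$.
\end{prop}

\begin{proof}
  Enlarge $E$ so that $1\in E=E^{-1}$, and let $r=\max_{s\in E}d(o,so)$.
  For $k\geq0$ the finite set $A_k=E^ko$ contains $o$ and lies within
  distance $kr$ of it.  For an integer $n\geq1$ define
  \[
    \eta_z=\frac1n\sum_{k=1}^n\phi_{p_{A_k}(z)}.
  \]
  Each $p_{A_k}$ has finite image and each $\phi_x$ has finite support, so
  the $\eta_z$ are all supported in one finite set.

  Fix $s\in E$ and $z\in X$, and put
  \[
    x_k=p_{A_k}(sz),\qquad y_k=s\,p_{A_k}(z)=p_{sA_k}(sz).
  \]
  For $k\geq1$ we have $o\in A_{k-1}\subset sA_k\subset A_{k+1}$, and
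  therefore
  \begin{equation}\label{sandwich}
    x_{k-1}\preceq y_k\preceq x_{k+1}.
  \end{equation}
  Now write
  \[
    s\cdot\eta_z-\eta_{sz}
     =\frac1n\sum_{k=1}^n\bigl(s\cdot\phi_{p_{A_k}(z)}-\phi_{y_k}\bigr)
     +\frac1n\sum_{k=1}^n\bigl(\phi_{y_k}-\phi_{x_{k-1}}\bigr)
     +\frac{\phi_{x_0}-\phi_{x_n}}{n}.
  \]
  The first term has norm at most $2r/M$ by Lemma~\ref{estimates}(1), and
  the third has norm at most $2/n$.  By (\ref{sandwich}) and
  Lemma~\ref{estimates}(2), the second has norm at most
  \[
    \frac{6M}{n}\sum_{k=1}^n\bigl(L(x_{k+1})-L(x_{k-1})\bigr)
      \leq\frac{6M}{n}\bigl(L(x_{n+1})+L(x_n)\bigr).
  \]
  Applying Lemma~\ref{growth} to $x_n$ and $x_{n+1}$, we obtain
  \[
    \|s\cdot\eta_z-\eta_{sz}\|\leq
      \frac{2r}{M}+\frac{12M\log\bigl(M+Nr(n+1)\bigr)+2}{n}.
  \]
  This bound does not depend on $s$ or $z$.  Choose $M$ to make the first
  summand less than $\eps/2$, and then $n$ to do the same for the second.
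\end{proof}

\begin{ex}
  Let $\mathbb Z$ act on the line, with $o=0$ and $E=\{-1,0,1\}$.  For
  $z\geq0$ we have $p_{A_k}(z)=\min(k,z)$.  If $z$ is small compared with
  $n$, most of the projections equal $z$, and $\eta_z$ is close to
  $\phi_z$.  If $z$ and $n$ are both large compared with $M$, most of the
  projections are far from $o$, and nearly all the mass of $\eta_z$ is
  spread over half spaces.  The telescoping sum covers both situations at
  once.
\end{ex}

\section{Permanence}\label{permanence}

We now prove Theorem~A.  Countability plays no part in the argument, so we
omit it from the statement.

\begin{thm}\label{main}
  Suppose that a discrete group $\Gamma$ acts by cellular automorphisms on
  a $\CAT(0)$ cube complex of dimension $N<\infty$.  Property $A$ holds for
  $\Gamma$ precisely when it holds for all the vertex stabilisers.
\end{thm}

We need two general facts about Property $A$.  Both are known, and we
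include the proofs for completeness.

\begin{lem}\label{subgroup}
  A subgroup $\Delta$ of $\Gamma$ has Property $A$ if and only if there is
  an $(E,\eps)$-map $\Gamma\to\Prob(\Gamma)$ for every finite
  $E\subset\Delta$ and every $\eps>0$.  In particular, Property $A$ passes
  to subgroups and to directed unions.
\end{lem}

\begin{proof}
  Choose a representative $t$ of each coset $\Delta t$, and define a
  $\Delta$-equivariant map $\sigma:\Gamma\to\Delta$ by $\sigma(at)=a$ for
  $a\in\Delta$.  If $\nu:\Delta\to\Prob(\Delta)$ is an $(E,\eps)$-map, so
  is $\nu\circ\sigma:\Gamma\to\Prob(\Delta)\subset\Prob(\Gamma)$.  If
  $\nu:\Gamma\to\Prob(\Gamma)$ is one, so is the map
  $\Delta\to\Prob(\Delta)$ sending $a$ to the push-forward $\sigma_*\nu_a$.
\end{proof}

\begin{prop}\label{combine}
  Let $\Gamma$ act on a set $Y$ so that all point stabilisers have Property
  $A$.  If there is an $(E,\eps)$-map $\Gamma\to\Prob(Y)$ for every finite
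  $E\subset\Gamma$ and every $\eps>0$, then $\Gamma$ has Property $A$.
\end{prop}

\begin{proof}
  Let $\eta:\Gamma\to\Prob(Y)$ be an $(E,\eps)$-map, with supports in the
  finite set $F$.  Choose a representative of each orbit in $Y$.  For
  $y\in Y$ let $\bar y$ be the representative of its orbit, and choose
  $t_y\in\Gamma$ with $t_y\bar y=y$.  Then $c(s,y)=t_{sy}^{-1}st_y$ fixes
  $\bar y$.  So, for each representative $v$,
  \[
    E_v=\{\,c(s,y) : s\in E,\ y\in F\cap\Gamma v\,\}
  \]
  is a finite subset of the stabiliser of $v$, and Lemma~\ref{subgroup}
  provides an $(E_v,\eps)$-map $\nu^v:\Gamma\to\Prob(\Gamma)$.  For
  $g\in\Gamma$ and $y\in Y$ define probability measures on $\Gamma$ by
  \[
    \lambda^y_g=t_y\cdot\nu^{\bar y}_{t_y^{-1}g},\qquad
    \mu_g=\sum_{y\in F}\eta_g(y)\,\lambda^y_g .
  \]
  As $F$ is finite, the $\mu_g$ are all supported in one finite set.

  Let $s\in E$ and $y\in F$, and abbreviate $c=c(s,y)$ and $a=t_y^{-1}g$.
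  Since $st_y=t_{sy}c$ and $t_{sy}^{-1}sg=ca$, we have
  \[
    \|s\cdot\lambda^y_g-\lambda^{sy}_{sg}\|
      =\|c\cdot\nu^{\bar y}_a-\nu^{\bar y}_{ca}\|<\eps .
  \]
  Consequently, in the identity
  \[
    s\cdot\mu_g-\mu_{sg}
      =\sum_{y\in F}\eta_g(y)\bigl(s\cdot\lambda^y_g-\lambda^{sy}_{sg}\bigr)
      +\sum_{y\in Y}\bigl(\eta_g(y)-\eta_{sg}(sy)\bigr)\lambda^{sy}_{sg}
  \]
  the first sum has norm less than $\eps$.  The second has norm at most
  $\|s\cdot\eta_g-\eta_{sg}\|<\eps$.  Hence $\mu$ is an $(E,2\eps)$-map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  If $\Gamma$ has Property $A$ then so do the stabilisers, by
  Lemma~\ref{subgroup}.  We prove the converse by induction on $N$, for all
  groups and complexes simultaneously.  When $N=0$ the complex is a single
  vertex, whose stabiliser is $\Gamma$.

  Let $N>0$, and let $\Gamma_h$ be the stabiliser of a half space $h$.  It
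  acts on the hyperplane bounding $h$, which by (C4) is a $\CAT(0)$ cube
  complex of dimension less than $N$.  A vertex of this hyperplane is the
  midpoint of an edge with exactly one endpoint in $h$, and an element of
  $\Gamma_h$ fixing the midpoint fixes that endpoint.  So each vertex
  stabiliser of this action is contained in a vertex stabiliser of the
  original action, and has Property $A$ by Lemma~\ref{subgroup}.  By
  induction, $\Gamma_h$ has Property $A$.

  Thus every point of $Y=X\sqcup\h$ has a stabiliser with Property $A$.  If
  $\eta$ is the map of Proposition~\ref{measures}, then $g\mapsto\eta_{go}$
  is an $(E,\eps)$-map $\Gamma\to\Prob(Y)$.  Proposition~\ref{combine}
  completes the proof.
\end{proof}

\begin{rem}
  Finite dimensionality was used twice: in Lemma~\ref{growth}, where any
  bound subexponential in $R$ would have served, and in the induction.
\end{rem}

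\section{Artin groups}\label{artin}

We close by recalling from \cite{GN} how Theorem~B follows.  An Artin group
has generators $s_i$, $i\in I$, and for each pair $i\neq j$ at most one
relation, of the form $s_is_js_i\cdots=s_js_is_j\cdots$ with $m_{ij}\geq2$
letters on each side.  It has \emph{finite type} if adding the relations
$s_i^2=1$ yields a finite group.  A subset of the generators generates a
\emph{parabolic} subgroup, which is the Artin group on those generators
\cite{Lek}.  The group has \emph{type FC} if every finite set of
generators, any two of which are joined by a relation, generates a
parabolic subgroup of finite type.

\begin{proof}[Proof of Theorem B]
  An Artin group of type FC is the directed union of its parabolic
  subgroups on finitely many generators, and these again have type FC.  By
  Lemma~\ref{subgroup} we may therefore take $I$ finite.  The group then
  acts on a finite dimensional $\CAT(0)$ cube complex with vertex
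  stabilisers conjugate to parabolic subgroups of finite type \cite{CD}.
  Such subgroups are linear \cite{CW,Digne}, and countable linear groups
  are exact \cite{GHW}.  Now apply Theorem~\ref{main}.
\end{proof}

\end{document}
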